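\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\Riem}{\mathbf{Riem}}
\newcommand{\KB}{K_{Bang}}
\newcommand{\PB}{\Psi_{Bang}}
\newcommand{\hR}{h_{Regular}}
\newcommand{\data}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A monotone energy for Big Bang formation]{A Monotone Energy for the
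Einstein-Scalar Field System and a Short Proof of Stable Big Bang Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Rodnianski and Speck on the
Einstein-scalar field system on $(0,1]\times\T$ in constant mean curvature
gauge: the linear stability, as $t\downarrow0$, of the Kasner solutions near
the FLRW solution, and the nonlinear stability of the FLRW Big Bang. We
measure the spatial metric only through the Lie brackets of a normalized
orthonormal frame. The natural energy, with no time weights and no adjustable
constants, is then exactly monotone for the equations linearized at FLRW: its
derivative is a sum of squares. Both theorems follow from this identity by
commuting with spatial derivatives and integrating ordinary differential
inequalities. We retain the original Sobolev regularity, the mild growth rate
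at top order, and the convergence rates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{RS1}, Rodnianski and Speck proved that nearly isotropic Kasner
solutions are linearly stable towards their singularity. They also stated the
corresponding nonlinear theorem, whose proof occupies the companion paper
\cite{RS2}. In this article we derive both results from one elementary
identity. We begin with a summary. The precise statements are
Theorems~\ref{T:LINENERGY}, \ref{T:LINEAR} and \ref{T:NONLINEAR} and
Corollary~\ref{C:NONCMC}.

\begin{theorem}[\textbf{Linear and nonlinear stability of the Big Bang}
(Rough version)]\label{T:ROUGH}
\
\begin{enumerate}
\item Linearize the Einstein-scalar field equations at a Kasner solution with
small anisotropy $\eta$. As $t\downarrow0$, the top-order norm of a linear
solution grows no faster than $t^{-C\eta}$, and with one derivative fewer the
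rescaled variables converge at the rate $t^{2/3-C\eta}$.
\item Data on $\T$ that are close to the FLRW data in a Sobolev norm launch a
solution with a constant mean curvature (CMC) foliation $(0,1]\times\T$. Its
Kretschmann scalar is comparable to $t^{-4}$, and it is asymptotic to a
solution of the velocity term dominated (VTD) equations, in which all spatial
derivatives are dropped.
\end{enumerate}
\end{theorem}

We use no estimate from \cite{RS1} or \cite{RS2}. Apart from textbook
analysis, we quote only the local-in-time theory of the Einstein equations,
and only in Sect.~\ref{S:NONLINEAR}.

\subsection{The Einstein-scalar field equations and the Kasner solutions}
The equations are
\[
\mathbf{Ric}(\gf)=d\phi\otimes d\phi,\qquad \Box_{\gf}\phi=0 .
\]
The Kasner solutions on $(0,\infty)\times\T$ are
\begin{equation}\label{E:KASNER}
\gf=-dt^2+\sum_{i=1}^3t^{2q_i}(dx^i)^2,\qquad \phi=A\ln t,\qquad
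\sum_i q_i=1,\qquad \sum_i q_i^2=1-A^2,
\end{equation}
with $A\ge0$. We set
\[
a:=\sqrt{2/3},\qquad \eta^2:=\sum_i(q_i-\tfrac13)^2=a^2-A^2 .
\]
The Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solution is the case
$\eta=0$, $A=a$.

\subsection{Paper outline}
\begin{itemize}
\item Sects.~\ref{S:NOTATION}--\ref{S:NORMS} contain the notation, the
equations and the norms.
\item Sect.~\ref{S:MONO} contains the monotonicity identity.
\item Sects.~\ref{S:LINENERGY}--\ref{S:LINEAR} treat the linear problem.
\item Sect.~\ref{S:NONLINEAR} treats the nonlinear problem. It does not depend
on Sects.~\ref{S:LINENERGY}--\ref{S:LINEAR}.
\end{itemize}

\subsection{The three steps of the proof}
\begin{enumerate}
\item \textbf{(Monotonicity)} In terms of $t\partial_t$ and a normalized frame
$X_1,X_2,X_3$, the equations do not contain $t$. The FLRW solution becomes the
zero solution, and the Kasner solutions become small constants. Let $S$ be the
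shear, $B$ the structure coefficients of the frame, and $\psi,\Phi$ the
perturbations of the normal and frame derivatives of $\phi$. Then
\[
E=\int_{\T}|S|^2+\tfrac12|B|^2+\psi^2+|\Phi|^2\,dx
\]
is nondecreasing in $t$ for the equations linearized at FLRW.
\item \textbf{(Mild growth)} Anisotropy, nonlinear terms and commutators all
enter as errors of small relative size $\delta$. They cost a factor
$t^{-C\delta}$.
\item \textbf{(Convergence)} The frame is of size about $t^{2/3}$. Thus each
frame derivative gains this factor at the price of one derivative. This gives
convergence in $H^{N-1}$, and with it the smallness used in Step (2).
\end{enumerate}

\subsection{Previous work}
The quiescent behavior studied here was predicted by Belinskii and Khalatnikov
\cite{BK} and realized in the analytic class by Andersson and Rendall
\cite{AR}. Its stability was first proved in \cite{RS1,RS2}. There the energy
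contains the lapse and the full coordinate gradient of the metric, the latter
multiplied by a small parameter. The nonlinear estimates are closed through a
hierarchy of energies and pointwise bounds. See \cite{Sp,FU} for other spatial
geometries.

The closest later work is that of Fournodavlos, Rodnianski and Speck
\cite{FRS}, extended in \cite{OPR}. It covers the whole subcritical range. Its
top-order energies may grow like a large power of $1/t$, and this is
compensated by interpolation with a large number of derivatives. It therefore
does not give the regularity or the top-order rate in
Theorem~\ref{T:NONLINEAR}. Beyer and Oliynyk \cite{BO} use the scalar field as
a time function and obtain a localized theorem from a Fuchsian formulation.
For recent results on localization and asymptotics, see \cite{FG,FGR}. For the
linearized system, Li \cite{Li} and Sabitbek and Shao \cite{SS} developed a
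scattering theory by analyzing frequency regimes separately. These works go
beyond the present one in generality.

Several of our ingredients are borrowed. The Fermi-Walker frame, its structure
coefficients, and the form in which the momentum constraint enters the energy
estimate come from \cite{FRS}. Scale-invariant frame variables are standard in
cosmology \cite{UEWE}. The observation that the lapse equation produces a term
of good sign, and the strategy of Step (3), are due to \cite{RS1}. Taking the
normal derivative of $\phi$ as an unknown, which removes $\partial_tn$, is
suggested in \cite{RS1} and done in \cite{ABI,FRS}.

What is new, to our knowledge, is the exact monotonicity of $E$ and the
resulting short argument. No parameter has to be tuned in the energy, there is
no interpolation between low and high norms, and there is no induction on the
number of derivatives. The part of the metric gradient that $B$ does not see
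plays no role in closing the estimates. We recover it afterwards from a
div-curl inequality. We do not discuss the parabolic gauges of \cite{RS1} or
the stiff fluids of \cite{RS2}.

\section{Notation and conventions}\label{S:NOTATION}

\subsection{Indices, norms and constants}
Lowercase indices refer to the coordinates on $\T$ and uppercase indices to the
frame. Repeated indices are summed unless we say otherwise, and
$T_{(IJ)}=\frac12(T_{IJ}+T_{JI})$. The symbol $u*v$ denotes a bilinear
expression with constant coefficients. We write
\[
D:=t\partial_t,\qquad \ell(t):=1+|\ln t|,\qquad 0<t\le1 .
\]
The spatial coordinate gradient is $\partial$, and $Xu$ is the array $(X_Iu)$.
The norm $\|\cdot\|_s$ is the $H^s(\T,dx)$ norm of an array of components. The
constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on
the order of differentiability $N$.

\subsection{Calculus inequalities}
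For $N\ge3$ we have $H^{N-1}\subset L^\infty$ and the standard estimates
\cite[Chapter~13]{Ta}
\begin{subequations}
\begin{align}
\|uv\|_s&\lesssim\|u\|_{N-1}\|v\|_s&&(0\le s\le N-1),\label{E:PROD}\\
\|uv\|_N&\lesssim\|u\|_{N-1}\|v\|_N+\|u\|_N\|v\|_{N-1},\label{E:TAME}\\
\|[\partial^\alpha,u]v\|_0&\lesssim\|\partial u\|_{N-1}\|v\|_{N-1}
&&(|\alpha|\le N).\label{E:COMM}
\end{align}
\end{subequations}
In any Banach norm and for $\beta\ge0$, Gronwall's inequality applied to
$t^{-\mu}u$ gives
\begin{equation}\label{E:GRONWALL}
\|Du-\mu u\|\le\beta\|u\|+r(t)\quad\Longrightarrow\quad
\|u(t)\|\le t^{\mu-\beta}\Big(\|u(1)\|+\int_t^1\tau^{-\mu}r(\tau)
\frac{d\tau}{\tau}\Big).
\end{equation}
Also, if $\|Du\|\le Mt^\gamma$ on $(0,1]$ with $\gamma\ge\frac12$, then $u$ has
a limit at $t=0$, and
\begin{equation}\label{E:LIMIT}
\|u(t)-u(0)\|\le2Mt^\gamma .
\end{equation}

\section{The equations in CMC-transported spatial coordinates}

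\subsection{The coordinate equations}
Write $\gf=-n^2dt^2+g_{ij}dx^idx^j$. Let $k=(k^i_j)$ be the mixed second
fundamental form of the slices, and impose $\tr k=-1/t$. The Einstein-scalar
field system takes the usual ADM form
\begin{equation}\label{E:ADM}
\begin{aligned}
\partial_tg_{ij}&=-2ng_{il}k^l_j,\\
\partial_tk^i_j&=-\nabla^i\nabla_jn
 +n\big(\Ric^i_j-t^{-1}k^i_j-\nabla^i\phi\nabla_j\phi\big),\\
\partial_t(tn^{-1}\partial_t\phi)&=(1-n)n^{-1}\partial_t\phi
 +t\nabla^i(n\nabla_i\phi),\\
R-k^i_jk^j_i+t^{-2}&=(n^{-1}\partial_t\phi)^2+|\nabla\phi|_g^2,\\
\nabla_jk^j_i&=-n^{-1}\partial_t\phi\,\nabla_i\phi,\\
\Delta n&=t^{-2}(n-1)+n\big(R-|\nabla\phi|_g^2\big).
\end{aligned}
\end{equation}
A \emph{linear solution} is a solution $(\nu,h,\kappa,\varphi)$ of the
linearization of \eqref{E:ADM} at \eqref{E:KASNER}. Its entries are the
variations of $(n,g_{ij},k^i_j,\phi)$, so $h$ is symmetric and $\tr\kappa=0$.

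\subsection{The frame equations}

\begin{definition}[\textbf{Normalized variables}]\label{D:FRAME}
Define vectorfields $X_I=X_I^i\partial_i$ by
\[
DX_I=X_I+nt\,k(X_I),\qquad (X_I^i)|_{t=1}=g^{-1/2}.
\]
By the first equation in \eqref{E:ADM} they are orthonormal for $G:=t^{-2}g$.
Let $\theta^I_i$ be the inverse matrix of $X_I^i$. Set
\begin{gather*}
K_{IJ}:=-t\,G(kX_I,X_J),\qquad [X_I,X_J]=:B_{IJL}X_L,\qquad b_J:=B_{IJI},\\
P:=n^{-1}D\phi,\qquad \Phi_I:=X_I\phi,\qquad V_I:=X_In,\\
S:=K-\tfrac13\Id,\qquad \psi:=P-a,\qquad \nu:=n-1,\qquad
m:=\tfrac13\Id-nK=-nS-\tfrac13\nu\,\Id .
\end{gather*}
We collect the unknowns as $U:=(S,B,\psi,\Phi,V,\nu)$ and $Z:=(B,\Phi,V)$.
\end{definition}

For the FLRW solution, $U=0$. From now on $\nabla$, $\Delta$, $\Ric$ and $R$
refer to $G$.

\begin{proposition}[\textbf{The equations in the normalized frame}]
\label{P:FRAME}
Solutions of \eqref{E:ADM} satisfy
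\begin{subequations}\label{E:FRAME}
\begin{align}
DX_I&=\tfrac23X_I+m_{IJ}X_J,\label{E:X}\\
DB_{IJL}&=\tfrac23B_{IJL}+X_Im_{JL}-X_Jm_{IL}+m*B,\label{E:B}\\
D\Phi_I&=\tfrac23\Phi_I+X_I(nP)+m_{IJ}\Phi_J,\label{E:PHI}\\
DK_{IJ}&=-\nu K_{IJ}+\nabla_I\nabla_Jn-n(\Ric_{IJ}-\Phi_I\Phi_J),\label{E:K}\\
DP&=-\nu P+\nabla_I(n\Phi_I),\label{E:P}\\
\nabla_JK_{IJ}&=P\Phi_I,\label{E:MOM}\\
\Delta n&=\nu+n(R-|\Phi|^2)=n(|K|^2+P^2)-1,\label{E:LAPSE}
\end{align}
\end{subequations}
where
\begin{equation}\label{E:RIC}
\Ric_{IJ}=X_LB_{L(IJ)}-X_{(I}b_{J)}+B*B .
\end{equation}
Consequently $\mathcal LU=\mathcal N(U)$. Here $\mathcal N$ is a fixed
polynomial map with no constant or linear terms, and the seven entries of
$\mathcal LU=\mathcal L[n,X]U$ are
\begin{subequations}\label{E:L}
\begin{align}
&DS_{IJ}+nX_LB_{L(IJ)}-nX_{(I}b_{J)}-X_{(I}V_{J)}+\tfrac13\nu\delta_{IJ},
 \label{E:L1}\\
&DB_{IJL}+n(X_IS_{JL}-X_JS_{IL})-\tfrac23B_{IJL}
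 +\tfrac13(V_I\delta_{JL}-V_J\delta_{IL}),\label{E:L2}\\
&D\psi-nX_I\Phi_I+a\nu,\label{E:L3}\\
&D\Phi_I-nX_I\psi-\tfrac23\Phi_I-aV_I,\label{E:L4}\\
&X_JS_{IJ}-a\Phi_I,\label{E:L5}\\
&X_IV_I-\nu-2a\psi,\label{E:L6}\\
&X_I\nu-V_I.\label{E:L7}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Equation \eqref{E:X} restates the definition of the frame. Applying $D$ to the
definitions of $B$ and $\Phi$ gives \eqref{E:B} and \eqref{E:PHI}. Since $m$
commutes with $K$, we have
\begin{equation}\label{E:KCOORD}
tk^i_j=-X^i_IK_{IJ}\theta^J_j,\qquad D(tk^i_j)=-X^i_I(DK_{IJ})\theta^J_j .
\end{equation}
Hence \eqref{E:K}--\eqref{E:LAPSE} are the remaining equations of
\eqref{E:ADM}, rescaled and written in the frame. The last equality in
\eqref{E:LAPSE} is the Hamiltonian constraint. By Koszul's formula,
\[
\gamma_{IJL}:=G(\nabla_{X_I}X_J,X_L)=\tfrac12(B_{IJL}-B_{JLI}+B_{LIJ}),
\]
so $\gamma_{(IJ)L}=B_{L(IJ)}$ and $\gamma_{LJL}=b_J$. Symmetrizing
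$\Ric_{IJ}=X_L\gamma_{IJL}-X_I\gamma_{LJL}+\gamma*\gamma$ gives \eqref{E:RIC}.
For \eqref{E:L}, expand the covariant derivatives and use
\[
X_Im_{JL}=-nX_IS_{JL}-\tfrac13V_I\delta_{JL}-V_IS_{JL},\qquad
|K|^2+P^2=1+2a\psi+\psi^2+|S|^2 .\qedhere
\]
\end{proof}

We record one more consequence of \eqref{E:K}, \eqref{E:P}, \eqref{E:LAPSE} and
\eqref{E:RIC}:
\begin{equation}\label{E:STRUCTURE}
\nu,\ \ DK+\nu K,\ \ DP+\nu P\quad\text{are sums of terms }\ n^pXZ\
\text{ and }\ n^pZ*Z,\quad p\in\{0,1\}.
\end{equation}

\section{Norms and energies}\label{S:NORMS}

\begin{definition}[\textbf{Solution norms and the energy}]
With $\hat k$ the trace-free part of $k$, we set
\begin{align*}
\mathscr S_N^{lin}(t)&:=\|t\kappa\|_N+\|\partial h\|_N+\|D\varphi\|_N
 +t^{2/3}\|\partial\varphi\|_N+\sum_{p=0}^2t^{2p/3}\|\nu\|_{N+p},\\
\mathscr S_N(t)&:=\|t\hat k\|_N+\|\partial g\|_N+\|D\phi-a\|_N
 +t^{2/3}\|\partial\phi\|_N+\sum_{p=0}^2t^{2p/3}\|n-1\|_{N+p}\\
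&\qquad+\|t^{-2/3}g-\Id\|_N+\|t^{2/3}g^{-1}-\Id\|_N,\\
E(t)&:=\int_{\T}|S|^2+\tfrac12|B|^2+\psi^2+|\Phi|^2\,dx .
\end{align*}
\end{definition}

The first two are the norms of \cite{RS1}, where the FLRW value $a$ must be
understood as subtracted from $D\phi$. The following lemma serves only to bound
the highest derivatives of the metric and the lapse in these norms.

\begin{lemma}[\textbf{Div-curl inequality}]\label{L:DIVCURL}
Let $N\ge3$ and $\beta:=\|B\|_{L^\infty}+\|\partial X\|_{N-1}$. For
$v_1,v_2,v_3\in H^{N+1}$,
\[
\|Xv\|_N\lesssim\|X_Iv_I\|_N+\sum_{I,J}\|X_Iv_J-X_Jv_I\|_N+\beta\|v\|_N .
\]
If the $X_I^i$ do not depend on $x$, this holds for all $N\ge0$ with $\beta=0$.
\end{lemma}

\begin{proof}
We have $|Xu|^2=\frac12\sum_{I,J}(X_Iu_J-X_Ju_I)^2+(X_Iu_J)(X_Ju_I)$. For
smooth $u$, integration by parts gives
\[
\int(X_Iu_J)(X_Ju_I)-(X_Iu_I)^2\,dx
=-\int u_J[X_I,X_J]u_I\,dx+O(\beta\|u\|_0\|Xu\|_0),
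\]
and the right-hand side is $O(\beta\|u\|_0\|Xu\|_0)$. Young's inequality and
density give the $L^2$ version of the claim for $u\in H^1$. Apply it to
$u=\partial^\alpha v$, $|\alpha|\le N$, and use \eqref{E:COMM}.
\end{proof}

\section{The monotonicity identity}\label{S:MONO}

In this section $n$ and $X$ are given coefficients. The entries of $U$ are
unrelated to them, subject only to the conditions that $S$ is symmetric and
trace-free and that $B_{IJL}=-B_{JIL}$. We still write $b_J=B_{IJI}$.

\begin{theorem}[\textbf{The monotonicity identity}]\label{T:MONO}
Let $n$ and $X_I^i$ be continuous on $[T,1]\times\T$ and Lipschitz in $x$, and
let $U\in C([T,1];L^2)$. Suppose that
\[
|n-1|+|\partial X|+|\partial(nX)|\le\delta,\qquad
\|\mathcal L[n,X]U\|_0\le\delta\|U\|_0,
\]
where $\delta\ge0$ is sufficiently small. Then $\|U\|_0^2$ is comparable to
$E$, and
\begin{multline}\label{E:MONO}
\tfrac12DE=\int_{\T}\tfrac13\big(|B|^2-|b|^2\big)
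+\tfrac23\big|\Phi-\tfrac{3a}4b\big|^2+\tfrac12\big|V+\tfrac13b\big|^2\\
+\tfrac1{36}|b|^2+\tfrac12\nu^2\,dx+O(\delta E).
\end{multline}
The integrand is nonnegative, and
\begin{equation}\label{E:MILD}
\|U(t)\|_0\le C\|U(1)\|_0\,t^{-C\delta}.
\end{equation}
The same holds for a finite family of arrays $U$, if $E$, the integral in
\eqref{E:MONO} and the squared norms are summed over the family.
\end{theorem}

\begin{proof}
Write $\simeq$ for equality of the integrals over $\T$ up to an error
$O\big((\delta\|U\|_0+\|\mathcal LU\|_0)\|U\|_0\big)$. Modulo such errors, the
operators $X_I$ and $nX_I$ are skew-adjoint, and $n$ may be replaced by $1$ in
terms without derivatives. We compute as if $U$ were smooth in $x$. In general
one mollifies in $x$, integrates in time, and passes to the limit by
Friedrichs' commutator lemma.

Multiply \eqref{E:L6} by $\nu$, integrate by parts and use \eqref{E:L7}. This
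gives
\begin{equation}\label{E:ID0}
-a\nu\psi\simeq\tfrac12(|V|^2+\nu^2).
\end{equation}
Multiply \eqref{E:L1} by $S_{IJ}$, integrate by parts, and replace $X_IS_{IJ}$
by $a\Phi_J$ using \eqref{E:L5}:
\[
\tfrac12D|S|^2\simeq nB_{LIJ}X_LS_{IJ}-a\Phi\cdot b-a\Phi\cdot V .
\]
Multiply \eqref{E:L2} by $\frac12B_{IJL}$ and use $B_{IJJ}=-b_I$:
\[
\tfrac14D|B|^2\simeq-nB_{IJL}X_IS_{JL}+\tfrac13|B|^2+\tfrac13b\cdot V .
\]
Multiply \eqref{E:L3} by $\psi$ and \eqref{E:L4} by $\Phi_I$, and add:
\[
\tfrac12D(\psi^2+|\Phi|^2)\simeq-a\nu\psi+\tfrac23|\Phi|^2+a\Phi\cdot V .
\]
In the sum of the last three relations, the terms containing $XS$ cancel, and
so do the terms $a\Phi\cdot V$. By \eqref{E:ID0}, what remains on the right is
\[
\tfrac13|B|^2+\tfrac23|\Phi|^2+\tfrac12|V|^2+\tfrac12\nu^2
-a\Phi\cdot b+\tfrac13b\cdot V .
\]
This is the integrand in \eqref{E:MONO}, because $a^2=\frac23$ and
$\frac13=\frac14+\frac1{18}+\frac1{36}$. To see that it is nonnegative, note
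that
\[
b_1^2=(B_{212}+B_{313})^2\le B_{212}^2+B_{122}^2+B_{313}^2+B_{133}^2 .
\]
The analogous bounds for $b_2$ and $b_3$ use disjoint sets of entries, so
$|b|\le|B|$.

By hypothesis, all errors are $O(\delta\|U\|_0^2)$; for a family this follows
from the Cauchy-Schwarz inequality. Then \eqref{E:ID0} gives
$\|V\|_0^2+\|\nu\|_0^2\lesssim\|\psi\|_0^2+\delta\|U\|_0^2$. Hence
$E\le\|U\|_0^2\lesssim E$ for small $\delta$. This proves \eqref{E:MONO}. In
particular $DE\ge-C\delta E$, which gives \eqref{E:MILD}.
\end{proof}

\section{Mildly singular energy estimates for the linearized equations}
\label{S:LINENERGY}

\begin{theorem}[\textbf{Mildly singular estimates without derivative loss}]
\label{T:LINENERGY}
Let $N\ge0$, and let $\eta\ge0$ be sufficiently small. Every linear solution
with $\data:=\mathscr S_N^{lin}(1)<\infty$ satisfies
\begin{equation}\label{E:LINENERGY}
\mathscr S_N^{lin}(t)\le C\data\,t^{-C\eta},\qquad 0<t\le1 .
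\end{equation}
\end{theorem}

\begin{proof}
The linearized equations commute with truncation of Fourier series, so we may
assume that the solution is smooth.

\step{Step 1: the frame variables.}
Add $s(\nu,h,\varphi)$ to the Kasner values of $(n,g,\phi)$, and define $k$ by
the first equation in \eqref{E:ADM}. The variation of $k$ is then $\kappa$. On
compact time intervals, this family satisfies \eqref{E:ADM}, and hence the
equations of Prop.~\ref{P:FRAME}, up to $O(s^2)$. Let a dot denote $d/ds$ at
$s=0$. In this section and the next, $X_I=t^{1-q_I}\partial_I$ and
$K=\operatorname{diag}(q_1,q_2,q_3)$ denote the background values.

The background value $U_0$ of $U$ is a constant with $|U_0|\lesssim\eta$.
Variations of the coefficients of $\mathcal L$ multiply derivatives of $U_0$,
which vanish. Thus $\mathcal L[1,X]\dot U=\mathcal N'(U_0)\dot U$, and the same
equation holds for $\partial^\alpha\dot U$. Theorem~\ref{T:MONO}, with
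$\delta=C\eta$, gives
\begin{equation}\label{E:UDOT}
\|\dot U(t)\|_N\lesssim\|\dot U(1)\|_N\,t^{-C\eta}.
\end{equation}

\step{Step 2: return to coordinates.}
Write $\dot X_I=f_{IJ}X_J$ and $\sigma:=\dot K+[K,f]$. Varying the relations in
Def.~\ref{D:FRAME}, we find (with no sum over $i,j$)
\begin{equation}\label{E:DICT}
\begin{gathered}
h_{ij}=-t^{q_i+q_j}(f_{ij}+f_{ji}),\qquad
t\kappa^j_i=-t^{q_i-q_j}\sigma_{ij},\qquad Df=-\sigma-\nu K,\\
\dot B_{IJL}=X_If_{JL}-X_Jf_{IL},\quad \dot\psi=D\varphi-A\nu,\quad
\dot\Phi_I=X_I\varphi,\quad \dot V_I=X_I\nu .
\end{gathered}
\end{equation}
At $t=1$ the matrix $f=-h/2$ is symmetric, so $\dot K$ and $[K,f]$ are the
symmetric and antisymmetric parts of $\sigma$. Hence
$\|\dot U(1)\|_N+\|[K,f](1)\|_N\lesssim\data$. Next,
\[
D[K,f]=-[K,\sigma]=O\big(\eta|\dot K|+\eta|[K,f]|\big).
\]
Using \eqref{E:UDOT}, \eqref{E:GRONWALL} and $1+\eta|\ln t|\le t^{-\eta}$, we
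obtain
\begin{equation}\label{E:SIGMA}
\|\dot U\|_N+\|\sigma\|_N\lesssim\data\,t^{-C\eta}.
\end{equation}

\step{Step 3: the highest derivatives.}
The curl of $\dot V$ vanishes, and its divergence is $O(|\dot U|)$ by
\eqref{E:L6}. Lemma~\ref{L:DIVCURL} gives
$\|XX\nu\|_N\lesssim\|\dot U\|_N$. With $y_L:=X_If_{IL}$, it also gives
$\|Xf\|_N\lesssim\|y\|_N+\|\dot B\|_N$. By \eqref{E:DICT},
\[
Dy_L=\tfrac23y_L-X_I\dot S_{IL}-\dot V_IK_{IL}+O(\eta)Xf,
\]
where $O(\eta)$ stands for constant coefficients of that size. By \eqref{E:L5},
$X_I\dot S_{IL}$ is a linear combination of the entries of $\dot U$. Therefore
\[
\|Dy-\tfrac23y\|_N\lesssim\eta\|y\|_N+\data\,t^{-C\eta},
\]
and \eqref{E:GRONWALL} yields $\|Xf\|_N\lesssim\data\,t^{-C\eta}$. Since
$\partial_i=t^{q_i-1}X_i$ and $|q_i-\frac13|\le\eta$, these bounds together
with \eqref{E:DICT} and \eqref{E:SIGMA} prove \eqref{E:LINENERGY}.
\end{proof}

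\section{Linear stability for near-FLRW Kasner backgrounds}\label{S:LINEAR}

In this section, indices $i,j$ are not summed in formulas for $h_{ij}$. Let
\[
\Lambda_{ij}(t):=2\int_t^1\tau^{2(q_i-q_j)}\frac{d\tau}\tau=
\begin{cases}
-2\ln t,&q_i=q_j,\\[2pt]
\big(1-t^{2(q_i-q_j)}\big)/(q_i-q_j),&q_i\ne q_j.
\end{cases}
\]

\begin{theorem}[\textbf{Linear stability}]\label{T:LINEAR}
In Theorem~\ref{T:LINENERGY}, assume also that $N\ge2$ and $h(1)\in L^2$. Then
for $0<t\le1$,
\begin{subequations}
\begin{align}
\|D(t\kappa)\|_{N-1}+\|D(D\varphi-A\nu)\|_{N-1}+\|\nu\|_{N-1}
 &\lesssim\data\,t^{2/3-C\eta},\label{E:LA}\\
\|\partial h\|_{N-1}&\lesssim\data\,\ell(t)\,t^{2/3-C\eta},\label{E:LB}\\
\|h\|_0&\lesssim\big(\|h(1)\|_0+\data\,\ell(t)\big)t^{2/3-C\eta},\label{E:LC}\\
\|\nu\|_{N-2}&\lesssim\data\,\ell(t)\,t^{4/3-C\eta},\label{E:LD}\\
\|t\kappa\|_{N-1}+\|D\varphi\|_{N-1}+\ell(t)^{-1}\|\partial\varphi\|_{N-2}
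 &\lesssim\data .\label{E:LE}
\end{align}
\end{subequations}

\noindent\underline{\textbf{Convergence}.}
There are a trace-free $\KB$, a function $\PB$ and a symmetric $\hR$, all in
$H^{N-1}(\T)$, such that
\begin{subequations}
\begin{align}
\|t\kappa-\KB\|_{N-1}+\|D\varphi-\PB\|_{N-1}
 &\lesssim\data\,t^{2/3-C\eta},\label{E:LF}\\
\big\|t^{-2q_j}h_{ij}-\Lambda_{ij}(t)(\KB)^i_j-(\hR)_{ij}\big\|_{N-1}
 &\lesssim\data\,t^{2/3-C\eta},\label{E:LG}\\
\|\partial\varphi-\ln t\,\partial\PB\|_{N-2}&\lesssim\data,\label{E:LH}\\
\|\KB-\kappa(1)\|_{N-1}+\|\PB-\partial_t\varphi(1)\|_{N-1}
 +\|\hR-h(1)\|_{N-1}&\lesssim\data .\label{E:LI}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}[\textbf{Comparison with} {\cite[Theorem~7.1]{RS1}}]
For $\eta>0$ we have $\ell(t)\le\eta^{-1}t^{-\eta}$, which gives the factors
$1/\eta$ stated there. For $q_i\neq q_j$, the estimate displayed there omits
the constant part of $\Lambda_{ij}$. It follows from \eqref{E:LG} on adding
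$(\KB)^i_j/(q_i-q_j)$ to $(\hR)_{ij}$. The symmetry of $\hR$ and the uniform
bound \eqref{E:LI} require the normalization used here, which is the one in the
proof in \cite{RS1}. For example, the pure gauge solution
$h_{12}=h_{21}=t^{2q_1}$ would otherwise have $(\hR)_{12}=0$ and
$(\hR)_{21}=1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:LINEAR}]
We use repeatedly that $\|Xu\|_s\lesssim t^{2/3-\eta}\|u\|_{s+1}$.

\step{Proof of \eqref{E:LA}--\eqref{E:LD}.}
By \eqref{E:STRUCTURE}, the quantities $\nu$, $D\dot K+\nu K$ and
$D\dot\psi+A\nu$ are linear combinations of the entries of $X\dot Z$. The
variation of \eqref{E:KCOORD} is $D(t\kappa^j_i)=-t^{q_i-q_j}D\dot K_{ij}$. Now
\eqref{E:SIGMA} gives \eqref{E:LA}. Integrating $Df=-\sigma-\nu K$ gives
$\|f(t)-f(1)\|_N\lesssim\data\,\ell(t)t^{-C\eta}$, hence \eqref{E:LB} and
\eqref{E:LC}. The expression for $\nu$ involves only $\dot V$ and $\dot B$, by
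\eqref{E:LAPSE}. So $\nu$ is a linear combination of the entries of $XX\nu$ and
$XXf$, and
\[
\|\nu\|_{N-2}\lesssim t^{4/3-2\eta}\big(\|\nu\|_N+\|\partial f\|_{N-1}\big).
\]
This proves \eqref{E:LD}.

\step{Proof of \eqref{E:LE} and \eqref{E:LF}--\eqref{E:LI}.}
By \eqref{E:LA} and \eqref{E:LIMIT}, $t\kappa$ and $D\varphi-A\nu$ have limits
$\KB$ and $\PB$, and \eqref{E:LF} holds. Integrating $D\varphi-\PB$ gives
\eqref{E:LH}. The linearization of the first equation in \eqref{E:ADM} can be
written as
\[
D\big(t^{-2q_j}h_{ij}-\Lambda_{ij}(\KB)^i_j\big)
=-2t^{2(q_i-q_j)}(t\kappa-\KB)^i_j+2q_i\delta_{ij}\nu .
\]
The right-hand side is $O(\data\,t^{2/3-C\eta})$ in $H^{N-1}$, so
\eqref{E:LIMIT} defines $\hR$ and gives \eqref{E:LG}. Setting $t=1$ in
\eqref{E:LF} and \eqref{E:LG} gives \eqref{E:LI}, and \eqref{E:LE} follows.

It remains to check symmetry. Since $\dot K$ is symmetric,
$\sigma_{ij}-\sigma_{ji}=(q_i-q_j)(f_{ij}+f_{ji})$. By \eqref{E:DICT} this
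reads
\[
(q_i-q_j)t^{-2q_j}h_{ij}=t\kappa^j_i-t^{2(q_i-q_j)}t\kappa^i_j .
\]
Letting $t\downarrow0$ and using \eqref{E:LF} and \eqref{E:LG}, we get
$(q_i-q_j)(\hR)_{ij}=(\KB)^j_i-(\KB)^i_j$. If $q_i\ne q_j$, this shows that
$(\hR)_{ij}=(\hR)_{ji}$. If $q_i=q_j$, it shows that $(\KB)^j_i=(\KB)^i_j$, and
the symmetry follows from \eqref{E:LG}.
\end{proof}

\section{The nonlinear stability of the FLRW Big Bang singularity}
\label{S:NONLINEAR}

\subsection{Statement of the result}

\begin{theorem}[\textbf{Stable Big Bang formation}]\label{T:NONLINEAR}
Let $N\ge8$. Consider data on $\{1\}\times\T$ that satisfy the constraints,
$\tr k=-1$, and $\mathscr S_N(1)\le\eps$. If $\eps$ is sufficiently small, the
solution of \eqref{E:ADM} exists on $(0,1]\times\T$ and satisfies
\begin{subequations}
\begin{align}
\mathscr S_N(t)&\lesssim\eps\,\ell(t)\,t^{-C\eps},\label{E:NA}\\
\|n-1\|_{N-2}&\lesssim\eps\,\ell(t)\,t^{4/3-C\eps},\label{E:NB}\\
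\big|t^4\Riem^{\alpha\beta\gamma\delta}\Riem_{\alpha\beta\gamma\delta}
 -\tfrac{20}{27}\big|&\lesssim\eps .\label{E:NC}
\end{align}
\end{subequations}

\noindent\underline{\textbf{Convergence}.}
There are $\KB,\PB,\phi_{Bang},g_{Bang}\in H^{N-1}(\T)$ such that
\begin{multline}\label{E:ND}
\|tk-\KB\|_{N-1}+\|D\phi-\PB\|_{N-1}+\|\phi-\PB\ln t-\phi_{Bang}\|_{N-1}\\
+\|g\exp(2\ln t\,\KB)-g_{Bang}\|_{N-1}+\|n-1\|_{N-1}
\lesssim\eps\,t^{2/3-C\eps}
\end{multline}
and
\begin{equation}\label{E:NE}
\|\KB+\tfrac13\Id\|_{N-1}+\|\PB-a\|_{N-1}+\|g_{Bang}-\Id\|_{N-1}\lesssim\eps .
\end{equation}
The fields $n=1$, $g=g_{Bang}\exp(-2\ln t\,\KB)$, $k=t^{-1}\KB$ and
$\phi=\PB\ln t+\phi_{Bang}$ solve the VTD equations.
\end{theorem}

\begin{remark}[\textbf{Comparison with} {\cite[Theorem~8.1]{RS1}}]
There the data have size $\eps^2$. Since
$\ell(t)\le\eps^{-1/2}t^{-\sqrt\eps}$, our estimates with $\eps^2$ in place of
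$\eps$ give $\mathscr S_N(t)\le\frac12\eps t^{-2\sqrt\eps}$ and the other
bounds stated there. The a priori estimates below need only $N\ge3$. We assume
$N\ge8$ in order to quote the same local theory as \cite{RS1,RS2}.
\end{remark}

\subsection{Local theory}\label{SS:LOCAL}
We use the following standard result; see \cite[Theorem~14.1]{RS2}, and
\cite[Theorem~10]{Ri1} for a detailed treatment of smooth scalar field data.

\begin{quote}
\emph{Data as in Theorem~\ref{T:NONLINEAR} launch a unique solution of
\eqref{E:ADM} on a maximal interval $(T_*,1]$, $T_*\ge0$, with $(g,\phi)$
continuous in $H^{N+1}$, $(k,\partial_t\phi)$ continuous in $H^N$, and $n$
continuous in $H^{N+2}$. If $T_*>0$, then on $(T_*,1]$ either one of these
norms is unbounded, or one of $n$, the least eigenvalue of $g$, and
$-\gf^{-1}(d\phi,d\phi)$ has no positive lower bound.}
\end{quote}

The frame is as regular as $g$. Indeed, its defining ODE shows that the matrix
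$X$ is continuous in $H^N$. Let $\Omega_i:=(\partial_iX)X^{-1}$. Then
$\Omega_i+\Omega_i^\top=-X(\partial_iG)X^\top$ is continuous in $H^N$. By
\eqref{E:X}, $D\Omega_i=\partial_im+[m,\Omega_i]$. As $m$ is symmetric,
\[
D(\Omega_i-\Omega_i^\top)=[m,\Omega_i+\Omega_i^\top].
\]
So $\Omega_i$, $\partial X$ and $U$ are continuous in $H^N$. The hypothesis on
the data gives $\|X(1)-\Id\|_{N+1}+\|U(1)\|_N\lesssim\eps$.

\subsection{The main a priori estimates}
Let $\widetilde X:=t^{-2/3}X$ and $\widetilde\theta:=t^{2/3}\theta$.

\begin{proposition}[\textbf{Improvement of the bootstrap assumptions}]
\label{P:BOOT}
Let $\eps\le\delta$, with $\delta$ sufficiently small. Suppose that on
$[T,1]\subset(T_*,1]$,
\begin{equation}\label{E:BOOT}
\|U\|_{N-1}\le\delta,\qquad\|U\|_N\le\delta t^{-1/10}.
\end{equation}
Then on $[T,1]$, with constants independent of $T$, $\eps$ and $\delta$,
\begin{subequations}
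\begin{align}
\|U\|_N&\lesssim\eps t^{-C\delta},\label{E:HIGH}\\
\|\widetilde X-\Id\|_N+\|\widetilde\theta-\Id\|_N
 &\lesssim\eps\,\ell(t)\,t^{-C\delta},\label{E:XEST}\\
\|DK\|_{N-1}+\|DP\|_{N-1}+\|\nu\|_{N-1}&\lesssim\eps t^{2/3-C\delta},
 \label{E:DECAY}\\
\|\nu\|_{N-2}&\lesssim\eps\,\ell(t)\,t^{4/3-C\delta},\label{E:NUEST}\\
\|U\|_{N-1}&\lesssim\eps .\label{E:LOW}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
By \eqref{E:PROD} and \eqref{E:TAME}, $\|m\|_{N-1}\lesssim\delta$ and
$\|m\|_N\lesssim\|U\|_N$.

\step{Step 1: the frame.}
We have $D\widetilde X=m\widetilde X$ and
$D\widetilde\theta=-\widetilde\theta m$. By \eqref{E:GRONWALL}, both matrices
are $O(t^{-C\delta})$ in $H^{N-1}$. If $Y$ is $\widetilde X-\Id$ or
$\widetilde\theta-\Id$, then \eqref{E:TAME} gives
$\|DY\|_N\lesssim\delta\|Y\|_N+t^{-C\delta}\|U\|_N$. Hence
\begin{equation}\label{E:Y}
\|Y\|_N\lesssim t^{-C\delta}\Big(\eps+\int_t^1\|U\|_N\frac{d\tau}\tau\Big).
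\end{equation}
By \eqref{E:BOOT} this is $O(\delta t^{-1/10-C\delta})$. It follows that
$\|X\|_N\lesssim t^{1/2}$ and $\|\partial X\|_{N-1}\lesssim\delta$, and that
\[
\|\partial(nX)\|_{N-1}\lesssim\|\partial X\|_{N-1}+\|\nu\|_N\|X\|_N
\lesssim\delta .
\]

\step{Step 2: the energy estimate.}
For $|\alpha|\le N$,
\[
\mathcal L\partial^\alpha U=\partial^\alpha\mathcal N(U)
-[\partial^\alpha,\mathcal L]U .
\]
The first term is $O(\delta\|U\|_N)$ in $L^2$ by \eqref{E:TAME}. The second is
a sum of terms $[\partial^\alpha,X_I^i]\partial_iU$ and
$[\partial^\alpha,nX_I^i]\partial_iU$, which obey the same bound by
\eqref{E:COMM} and Step~1. Theorem~\ref{T:MONO}, applied to the family
$(\partial^\alpha U)_{|\alpha|\le N}$ with $C\delta$ in place of $\delta$,
gives \eqref{E:HIGH}. Then \eqref{E:Y} gives \eqref{E:XEST}. As
$\eps\,\ell(t)\lesssim t^{-\delta}$, we conclude that
\begin{equation}\label{E:GAIN}
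\|\widetilde X\|_N+\|\widetilde\theta\|_N\lesssim t^{-C\delta},\qquad
\|Xu\|_s\lesssim t^{2/3-C\delta}\|u\|_{s+1}\quad(0\le s\le N-1).
\end{equation}

\step{Step 3: one derivative below top order.}
By \eqref{E:HIGH} and \eqref{E:GAIN}, each of $V=X\nu$, $Xm$, $X(nP)$ and $XZ$
is $O(\eps t^{2/3-C\delta})$ in $H^{N-1}$. Applying \eqref{E:GRONWALL} with
$\mu=\frac23$ to \eqref{E:B} and \eqref{E:PHI}, we obtain
\[
\|Z\|_{N-1}\lesssim\eps\,\ell(t)\,t^{2/3-C\delta}.
\]
Consequently
\[
\|Z*Z\|_{N-1}+\|XZ\|_{N-2}\lesssim\eps\,\ell(t)\,t^{4/3-C\delta}.
\]
Now \eqref{E:STRUCTURE} gives \eqref{E:DECAY} and \eqref{E:NUEST}. Integrating
\eqref{E:DECAY} from $t=1$ bounds $S$ and $\psi$ by $C\eps$ in $H^{N-1}$. We
have already bounded $Z$ and $\nu$, so \eqref{E:LOW} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:NONLINEAR}}
Take $\delta=C_0\eps$, where $C_0$ is much larger than the constants in
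Prop.~\ref{P:BOOT} and in the bound for $U(1)$, and then take $\eps$ small. The
inequalities \eqref{E:BOOT} are strict at $t=1$, and \eqref{E:HIGH} and
\eqref{E:LOW} strictly improve them. By continuity, the conclusions of
Prop.~\ref{P:BOOT} and \eqref{E:GAIN} hold on all of $(T_*,1]$, with
$\delta=C_0\eps$. In particular \eqref{E:NB} holds there.

\step{Proof of \eqref{E:NA}.}
Fix $i$ and let $W_{IJ}:=X_I(X_J^i)$ and $w:=W_{II}$. Since
$W_{IJ}-W_{JI}=B_{IJL}X_L^i$, Lemma~\ref{L:DIVCURL} with $v_J=X^i_J$ gives
\[
\|W\|_N\lesssim\|w\|_N+\eps t^{2/3-C\eps}.
\]
By \eqref{E:X} and the symmetry of $m$,
\[
Dw=\tfrac43w+2m_{IJ}W_{IJ}+(X_Im_{IJ})X_J^i .
\]
By the momentum constraint \eqref{E:L5}, $X_Im_{IJ}=-nX_IS_{IJ}-V_IK_{IJ}$ is a
polynomial in $U$ without constant term, so its $H^N$ norm is
$O(\eps t^{-C\eps})$. Also $\|W\|_{N-1}\lesssim t^{4/3-C\eps}$ by
\eqref{E:GAIN}. Hence \eqref{E:TAME} gives
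\[
\|Dw-\tfrac43w\|_N\lesssim\eps\|w\|_N+\eps t^{2/3-C\eps},
\]
and \eqref{E:GRONWALL} yields $\|W\|_N\lesssim\eps t^{2/3-C\eps}$. From
$\partial_jX^i_J=\theta_j^IW_{IJ}$ and
$\partial\theta=-\theta(\partial X)\theta$ we deduce that
\[
\|\partial\theta\|_N\lesssim\eps t^{-4/3-C\eps}.
\]
Next, the divergence of $V$ is given by \eqref{E:L6}, and its curl is $B*V$.
So Lemma~\ref{L:DIVCURL} gives $\|XV\|_N\lesssim\eps t^{-C\eps}$. Together with
\eqref{E:HIGH}, \eqref{E:XEST} and \eqref{E:GAIN}, these bounds control every
term of $\mathscr S_N$, through the identities
\begin{gather*}
g_{ij}=t^2\theta^I_i\theta^I_j,\qquad g^{ij}=t^{-2}X_I^iX_I^j,\qquad
t\hat k^i_j=-X^i_IS_{IJ}\theta^J_j,\qquad D\phi-a=n\psi+a\nu,\\
\partial_i\phi=\theta_i^I\Phi_I,\qquad\partial_in=\theta^I_iV_I,\qquad
\partial_j\partial_in=\theta^I_i\theta^J_jX_JV_I+(\partial_j\theta^I_i)V_I .
\end{gather*}
This proves \eqref{E:NA} on $(T_*,1]$.

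\step{Proof of existence on $(0,1]$.}
By \eqref{E:LOW}, $n$ stays near $1$ and
$-t^2\gf^{-1}(d\phi,d\phi)=P^2-|\Phi|^2$ stays near $\frac23$. If $T_*>0$, then
\eqref{E:NA} bounds $g^{-1}$ and the norms in Subsect.~\ref{SS:LOCAL} on
$(T_*,1]$. This contradicts the continuation criterion, so $T_*=0$.

\step{Proof of \eqref{E:NC}.}
Consider the components of $t^2\Riem$ in the orthonormal frame
$(n^{-1}\partial_t,t^{-1}X_I)$. The Gauss and Codazzi equations express those
with at most one normal index as fixed polynomials in $(U,XU)$. The remaining
ones are then determined by
$\mathbf{Ric}(X_I,X_J)=\Phi_I\Phi_J$. By \eqref{E:LOW}, \eqref{E:HIGH} and
\eqref{E:GAIN}, we have $|U|+|XU|\lesssim\eps$. So $t^4$ times the Kretschmann
scalar is within $C\eps$ of its FLRW value, which is
$12\big((\frac29)^2+(\frac13)^4\big)=\frac{20}{27}$.

\step{Proof of convergence.}
By \eqref{E:KCOORD}, \eqref{E:DECAY} and \eqref{E:GAIN}, both $D(tk)$ and $DP$
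are $O(\eps t^{2/3-C\eps})$ in $H^{N-1}$. So \eqref{E:LIMIT} provides the
limits $\KB$ of $tk$ and $\PB$ of $P$ and of $D\phi=nP$. They lie within
$C\eps$ of $-\frac13\Id$ and $a$. Since $H^{N-1}$ is a Banach algebra,
\[
\|\exp(2\ln t\,\KB)\|_{N-1}\lesssim t^{-2/3-C\eps},\qquad\text{while}\qquad
\|g\|_{N-1}\lesssim t^{2/3-C\eps}.
\]
Thus the right-hand sides of
\begin{align*}
D(\phi-\PB\ln t)&=nP-\PB,\\
D\big(g\exp(2\ln t\,\KB)\big)&=2g(\KB-ntk)\exp(2\ln t\,\KB)
\end{align*}
are $O(\eps t^{2/3-C\eps})$ in $H^{N-1}$. Another application of
\eqref{E:LIMIT} completes the proof of \eqref{E:ND} and \eqref{E:NE}.

For $p=0,1$, the matrix $g(tk)^p\exp(2\ln t\,tk)$ is symmetric, and by
\eqref{E:ND} it converges to $g_{Bang}\KB^p$. Hence $g_{Bang}$ is a Riemannian
metric for which $\KB$ is self-adjoint. Moreover $\tr\KB=-1$. Letting
$t\downarrow0$ in $|K|^2+P^2-1=R-|\Phi|^2$, we get $\tr(\KB^2)+\PB^2=1$. With
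these facts, the fields listed in the theorem solve \eqref{E:ADM} with all
spatial derivatives removed. \qed

\subsection{Data without constant mean curvature}

\begin{corollary}[\textbf{General near-FLRW data}]\label{C:NONCMC}
If data on $\T$ satisfy the constraints and are close to the FLRW data in a
sufficiently high Sobolev norm, then their development contains a Cauchy
hypersurface to which Theorem~\ref{T:NONLINEAR} applies.
\end{corollary}

\begin{proof}
By Cauchy stability \cite[Chapter~15]{Ri2}, the development contains a slab
$[\frac12,\frac32]\times\T$ on which $(\gf,\phi)$ is as close to FLRW in
$C^{N+5}$ as we wish. Let $H(\gf,u)$ be the value of $1+\tr k$ on the graph
$t=1+u(x)$. Near $(\gf_{FLRW},0)$, this is a $C^1$ map from
$C^{N+5}\times C^{N+3,1/2}$ to $C^{N+1,1/2}$. It vanishes at that point, where
its derivative in $u$ is the invertible operator $1-\sum_i\partial_i^2$. The
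implicit function theorem gives a small $u$ with $H=0$. The data induced on
this graph are close to the FLRW data in the norms appearing in
$\mathscr S_N(1)$. So is the initial lapse, by elliptic regularity for
$\Delta n=n(|K|^2+P^2)-1$.
\end{proof}

\end{document}
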